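\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jj}{\hat\jmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arg}{Arg}

\title{Sharp eigenvalue variance bounds for Wigner matrices\\ with four moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
{\it We determine the variance of individual eigenvalues of real and complex Wigner matrices, with the exact
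leading constant, assuming only that the entries have a bounded fourth moment. The result covers the bulk and all
intermediate eigenvalues at index distance at least $K\log N$ from the edge. It follows from a Bernstein inequality
for the eigenvalue counting function, which we prove by adding one row at a time while the spectral parameter
moves along a characteristic. For real matrices with identically distributed entries, the $k$-th largest eigenvalue
has variance $O(N^{-4/3})$ exactly when the tail of the off-diagonal entries is $O(t^{-4-8/(3k)})$, provided the
diagonal entries have such a tail. Sharp rates of convergence to the semicircle law in Kolmogorov and
$2$-Wasserstein distance follow.}

\bigskip\bigskip

The eigenvalues of a Wigner matrix stay very close to deterministic locations, and the variance of a single
eigenvalue is the simplest measure of this at a fixed size $N$. For Gaussian matrices its order is known. This
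paper asks what must be assumed on the entries for the Gaussian answer to remain true.

Throughout, a Wigner matrix is a Hermitian matrix $M_N=(\xi_{ij})$ of size $N$ whose entries on and above the
diagonal are independent and centered, with $\E|\xi_{ij}|^2=1$ for $i<j$ and
\[ \max_{i,j}\E|\xi_{ij}|^4\le\mu. \]
Either all entries are real ($\beta=1$), or $\E\xi_{ij}^2=0$ for $i<j$ ($\beta=2$). The laws may depend on $i$, $j$
and $N$. The eigenvalues of $W_N=M_N/\sqrt N$ are $\lambda_1\le\dots\le\lambda_N$, and $L_N$ is their empirical
measure. The semicircle law $\rho_{sc}$ has density $f(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$ and distribution function
$F$. Define the classical locations and spacings by
\[ F(\gamma_j)=\frac{j-1/2}{N},\qquad d_j=\frac1{Nf(\gamma_j)}\asymp N^{-2/3}\jj^{\,-1/3},
\qquad\text{where }\jj=\min(j,N+1-j). \]

Gustavsson \cite{Gu} for the GUE and O'Rourke \cite{OR} for the GOE showed that $\lambda_j$ has Gaussian
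fluctuations of size $d_j\sqrt{\log\jj}$ when $\jj\to\infty$. Dallaporta \cite{Da} proved the corresponding variance
bounds, for $\jj\ge K\log N$ and for $\jj=1$, when the entries have subexponential tails and the same first four
moments as in the Gaussian ensemble.

Moment matching has since been removed in parts of the spectrum, for entries with moments of all orders. In the bulk,
Landon and Sosoe \cite{LS} and Bourgade and Mody \cite{BM} proved the central limit theorem, and \cite{LS} also
expands the mean and the variance. For subexponential entries, Bourgade, Lopatto and Zeitouni \cite{BLZ} obtained
Gaussian tails for bulk eigenvalues up to deviations of order $(\log N)/N$, and the variance of $\lambda_N$ is bounded
in \cite{BoLuZh}. For a general index, the rigidity estimates of \cite{EYY,TV,CMS} lose logarithmic factors; see
for instance \cite[Corollary 2.22]{ZK}. Under a fourth moment assumption, the closest work is that of G\"otze,
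Naumov and Tikhomirov \cite{GNT}, who obtain the local semicircle law, rigidity and the Kolmogorov rate up to
powers of $\log N$. Such losses hide the order of the variance. The following results avoid them.

\begin{thm}[in the bulk and between the bulk and the edge]\label{thm:main}
There is a constant $K$ such that, for all $N\ge2$ and all $j$ with $\jj\ge K\log N$, both $\Var(\lambda_j)^{1/2}$ and
$\E[(\lambda_j-\gamma_j)^2]^{1/2}$ are equal to
\begin{equation}\label{eq:main}
d_j\bigg(\sqrt{\frac{\log\jj}{\beta\pi^2}}+O\Big(\big(\log\log(\jj+15)\big)^2\Big)\bigg).
\end{equation}
In particular,
\begin{equation}\label{eq:mainbound}
\Var(\lambda_j)\le\E\big[(\lambda_j-\gamma_j)^2\big]\le C\,\frac{\log(1+\jj)}{N^{4/3}\jj^{\,2/3}}.
\end{equation}
The constants depend only on $\mu$. Moreover $\pi\sqrt{\beta/\log\jj}\;(\lambda_j-\gamma_j)/d_j$ converges in law
to $\mathcal N(0,1)$ whenever $\jj\to\infty$.
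\end{thm}

Thus $\Var(\lambda_j)\sim 4\log\jj/(\beta N^2(4-\gamma_j^2))$ uniformly in this range. For the extreme eigenvalues four
moments do not suffice, and the exact condition depends on the index.

\begin{thm}[at the edge]\label{thm:edge}
Let $\beta=1$. Assume that the off-diagonal entries have a common law and the diagonal entries have a common law,
neither depending on $N$. Fix $k\ge1$ and set $p_k=4+\frac8{3k}$.
\begin{enumerate}
\item[(i)] If both laws satisfy $\P(|\xi|>t)=O(t^{-p})$ for some $p>4$, then
\[ \E\big[(\lambda_{N+1-k}-2)^2\big]\le C\big(N^{-4/3}+N^{-k(p-4)/2}\big). \]
If $p\ge p_k$, then \eqref{eq:main} and \eqref{eq:mainbound} hold for all $j$ with $\jj\ge k$. The constants depend
on $k$, $p$ and the two laws.
\item[(ii)] Conversely, if $\Var(\lambda_{N+1-k})=O(N^{-4/3})$, then $\P(|\xi_{12}|>t)=O(t^{-p_k})$.
\end{enumerate}
\end{thm}

In particular, \eqref{eq:mainbound} holds for every $1\le j\le N$ when the tails are $O(t^{-20/3})$, and this condition
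on the off-diagonal entries is necessary.

Both theorems rest on an estimate for the counting function $\mathcal N_t=\#\{j:\lambda_j\le t\}$. Set
\[ X_t=\mathcal N_t-NF(t),\qquad \mathcal L_t=\log\big(2+N(4-t^2)_+^{3/2}\big). \]

\begin{thm}[counting function]\label{thm:count}
There are $C,c>0$, depending only on $\mu$, such that for all $N\ge1$, $t\in\mathbb R$ and $u\ge0$,
\begin{equation}\label{eq:bernstein}
\P(|X_t|\ge u)\le C\exp\Big(-\frac{cu^2}{\mathcal L_t+u}\Big),
\end{equation}
and
\begin{equation}\label{eq:varcount}
|\E X_t|\le C,\qquad \bigg|\Var(\mathcal N_t)^{1/2}-\sqrt{\frac{\mathcal L_t}{\beta\pi^2}}\,\bigg|\le C.
\end{equation}
Moreover $\pi\sqrt{\beta/\mathcal L_t}\,X_t$ converges in law to $\mathcal N(0,1)$ whenever $\mathcal L_t\to\infty$.
\end{thm}

Inequality \eqref{eq:bernstein} has the form that \cite{Da} derives for the GUE from its determinantal structure. Here it
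has exponential tails although the entries need not have five moments. It becomes false if the fourth moment
is replaced by any lower one (Section \ref{sec:necessity}). The bound on $\E X_t$ was obtained in \cite{GT} under
$4+\varepsilon$ moments.

\begin{cor}[rates of convergence]\label{cor:rates}
For every Wigner matrix and every $u\ge0$, the Kolmogorov distance satisfies
\begin{equation}\label{eq:kolmogorov}
\P\big(Nd_K(L_N,\rho_{sc})\ge C\log N+u\big)\le Ce^{-cu}.
\end{equation}
In the setting of Theorem \ref{thm:edge}(i) with $p=6$, the $2$-Wasserstein distance satisfies
\begin{equation}\label{eq:w2}
\E\big[W_2^2(L_N,\rho_{sc})\big]=(2+o(1))\frac{\log N}{N^2}.
\end{equation}
\end{cor}

The order $(\log N)/N$ in \eqref{eq:kolmogorov} is optimal by \cite{BLZ}, and the exponent $6$ cannot be lowered.

The proof of Theorem \ref{thm:count} uses no truncation and no comparison with Gaussian matrices. We reveal the
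top left corners of $W_N$ one after another and shift the spectral parameter slightly at each step. By interlacing,
a new row changes the relevant spectral quantities by a bounded amount, however large its entries are. Only the first two
conditional moments of each increment then matter, and these involve four moments of the entries. Moving the
spectral parameter is the method of characteristics, used in continuous time by Huang and Landon \cite{HL} and by
von Soosten and Warzel \cite{SW}. Shifting it after each rank-one update recalls the barrier method of
\cite{BSS,CT}. Martingale decompositions along rows are classical \cite{BS}.

Theorems \ref{thm:main} and \ref{thm:count} use only standard martingale results. Theorem \ref{thm:edge}(i) also uses
the results and the truncation idea of Lee and Yin \cite{LY}. Their results are written out for real matrices, which is the only
reason for assuming $\beta=1$ there. We do not determine whether the range $\jj\ge K\log N$ is the largest possible under four
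moments, and we do not treat covariance matrices.

Section \ref{sec:local} proves a deviation inequality for the Stieltjes transform, and Section \ref{sec:count} deduces
Theorem \ref{thm:count} and \eqref{eq:kolmogorov}. Section \ref{sec:eigen} contains the proofs of Theorems \ref{thm:main} and
\ref{thm:edge}. The Wasserstein distance is treated in Section \ref{sec:wass}.

Unless stated otherwise, $C$, $c$ and the constants implicit in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $\mu$.
We write $\|\cdot\|_r$ for the $L^r(\P)$ norm and $|B|^2=B^*B$. We set $\tr B=N^{-1}\Tr B$, also when $B$ has size less
than $N$.

\section{A deviation inequality for the Stieltjes transform}\label{sec:local}

Let $m(z)$ be the Stieltjes transform of $\rho_{sc}$. Thus $z=-m-1/m$, $|m|<1$ and $\Im m>0$ for $z=E+i\eta$ with $\eta>0$. Set
\[ Y(z)=\eta\big(\Tr(W_N-z)^{-1}-Nm(z)\big),\qquad b(z)=N\eta\Im m(z)\in(0,N). \]
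This section proves the following local law.

\begin{thm}\label{thm:local}
For all $N\ge1$, all $z$ with $\Im z>0$ and all $u\ge0$, $\ \P(|Y(z)|>u)\le Ce^{-cu}$.
\end{thm}

We use two standard facts. First, let $H'$ be obtained from a Hermitian matrix $H$ by adding a last column $(x,h)$ and the
adjoint row. Let $G=(H-z)^{-1}$ and $A=h-z-x^*Gx$. The last diagonal entry of $(H'-z)^{-1}$ is $1/A$, and
\begin{equation}\label{eq:schur}
\Tr(H'-z)^{-1}-\Tr G=\frac{1+x^*G^2x}{A},\qquad \Big|\frac{1+x^*G^2x}{A}\Big|\le\frac1\eta,
\end{equation}
because $-\Im A=\eta(1+x^*|G|^2x)$.

Second, let $x$ consist of off-diagonal entries of one column of $W_N$, and let $B$ be deterministic, and symmetric if $\beta=1$.
Split $Q(B)=x^*Bx-\tr B$ into its diagonal and off-diagonal parts $Q^d$ and $Q^o$. Then
\begin{equation}\label{eq:quad}
\begin{gathered}
\E|Q^d|^2\lesssim N^{-2}\sum_i|B_{ii}|^2,\qquad \|Q^o\|_4^2\lesssim N^{-1}\tr|B|^2,\\
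\E\, Q(B)^2=\frac{2}{\beta N}\tr B^2+O\Big(N^{-2}\sum_i|B_{ii}|^2\Big).
\end{gathered}
\end{equation}
The $L^4$ bound follows by applying Burkholder's inequality twice, and the other two by expanding the square. In particular
$\E|Q(B)|^2\lesssim N^{-1}\tr|B|^2$.

\subsection{Corners and characteristics}

Fix $z$ with $b:=b(z)\ge b_0$, where $b_0$ is a large constant. Write $m=m(z)$ and $\rho=\Im m$. For $0\le n\le N$ set
\begin{gather*}
\tau_n=\frac nN,\qquad z_n=-\frac1m-\tau_nm,\qquad s_n=|m|^{-2}-\tau_n,\qquad \omega_n=m^{-2}-\tau_n,\\
\eta_n=\Im z_n=\rho s_n,\qquad k_n=Ns_n,\qquad b_n=N\eta_n\rho=\rho^2k_n.
\end{gather*}
Then $z_N=z$, $k_{n+1}=k_n-1$ and $k_n\ge b_n\ge b_N=b$. A direct computation gives
\begin{equation}\label{eq:omega}
|\omega_n|^2=s_n^2+\frac{4\tau_n\rho^2}{|m|^4},\qquad \Re\omega_n=s_n-\frac{2\rho^2}{|m|^4}.
\end{equation}

Let $H_n$ be the top left $n\times n$ corner of $W_N$, and let $\E_n$ denote expectation given $H_n$. Put
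\[ R_n=(H_n-z_n)^{-1},\qquad Y_n=\eta_n(\Tr R_n-nm),\qquad y_n=|Y_n|/b_n. \]
Thus $Y_0=0$, $Y_N=Y(z)$ and $|\tr R_n-\tau_nm|=\rho y_n$. For $n\ge1$, the matrix $H_n/\sqrt{\tau_n}$ is a normalized Wigner
matrix of size $n$ with the same $\mu$, and $m(z_n/\sqrt{\tau_n})=\sqrt{\tau_n}\,m$. Hence
\begin{equation}\label{eq:scaling}
\text{for $H_n/\sqrt{\tau_n}$ at the point $z_n/\sqrt{\tau_n}$, the quantities $Y$ and $b$ equal $Y_n$ and $\tau_nb_n$.}
\end{equation}

We measure how atypical $H_n$ is by a number $\theta_n\in(0,1]$. If $s_n>1/4$, set $\theta_n=1$. Otherwise set
\[ \theta_n^2=\min\bigg\{1,\ \frac1{b_n}+y_n+s_n\Big|\tr R_n^2-\frac{\tau_n}{\omega_n}\Big|
+\frac{s_n}N\sum_i\big(|(R_n)_{ii}|^2-4\big)_+\bigg\}. \]
In both cases $\theta_n\ge b_n^{-1/2}$ and $\theta_n\ge\min(1,y_n)$. The errors will be expressed through
\[ e_n=\frac1N+\frac{\theta_n}{k_n}+\rho^2y_n^2,\qquad \Theta=\sum_{n<N}\frac{\theta_n}{k_n}. \]
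Note that $\rho^2y_n^2=|Y_n|^2/(b_nk_n)$.

\subsection{Adding one row}\label{sec:step}

Fix $n<N$ and drop the index from $\tau,s,\omega,k,R,y,\theta,e$. Let $(x,h)$ be the last column of $H_{n+1}$ and set
\begin{gather*}
G=(H_n-z_{n+1})^{-1},\qquad \delta=\tr G-\tau_{n+1}m,\qquad \zeta=m\big(\delta+Q(G)-h\big),\\
\chi=m^2(1+\tr G^2),\qquad w=\min(1,\rho/s).
\end{gather*}
The choice of $z_{n+1}$ gives
\begin{equation}\label{eq:A}
h-z_{n+1}-x^*Gx=\frac{1-\zeta}m.
\end{equation}
Since $z_n-z_{n+1}=m/N$, we have
\begin{equation}\label{eq:shift}
G-R=-\frac mNGR,\qquad N\delta=\frac{Y_n}{\eta_n}-m(1+\tr GR).
\end{equation}
As $\|R\|/N\le1/b_n$, each eigenvalue of $G$ is the corresponding eigenvalue of $R$ times $1+O(1/b_n)$. The identity
$\Im R=\eta_n|R|^2$ gives
\begin{equation}\label{eq:ward}
\big|s\tr|R|^2-\tau\big|\le y.
\end{equation}
Using $|m|^2(s+\tau)=1$, $1/k\le\rho^2$ and \eqref{eq:quad}, we get
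\begin{equation}\label{eq:crude}
\tr|G|^2\lesssim\frac{1+y}s,\qquad |m\delta|\lesssim\rho y+\frac1k,\qquad \E_n|\zeta|^2\lesssim\frac{1+y}k+\rho^2y^2.
\end{equation}

\begin{lem}\label{lem:basic}
If $y\le1$, then
\begin{enumerate}
\item[(i)] $s|\chi|\le1+y+C/b_n$ and $s|\chi-1/\omega|\lesssim\theta$;
\item[(ii)] $\eta_n^2\tr|G|^4\lesssim(w+\theta)^2/s$;
\item[(iii)] $|m\delta|^2+N^{-2}\sum_i|G_{ii}|^2\lesssim e$;
\item[(iv)] $\E_n[|\zeta|^2Z]\lesssim e+k^{-1}(\E_nZ^2)^{1/2}$ for every random variable $Z$ with $0\le Z\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:ward}, $s|\chi|\le|m|^2(s+\tau+y+C/b_n)$, which is the first bound in (i). If $\theta=1$, the rest of (i)--(iii)
follows from this, $|\omega|\ge s$, $\|G\|\lesssim1/\eta_n$ and \eqref{eq:crude}. So let $\theta<1$. Then $s\le1/4$ and $|m|\asymp1$.

We have $\chi-1/\omega=m^2(\tr G^2-\tau/\omega)$ and $|\tr G^2-\tr R^2|\lesssim1/(sb_n)$, which proves (i). Next, by \eqref{eq:omega},
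\[ \eta_n^2\tr|R|^4=\tr(\Im R)^2=\tfrac12\big(\tr|R|^2-\Re\tr R^2\big)
=\frac\tau2\Big(\frac1s-\Re\frac1\omega\Big)+O\Big(\frac{\theta^2}s\Big)\lesssim\frac{\rho^2/s^2+\theta^2}s. \]
The left side is also $O(1/s)$, so (ii) holds. For (iii), use \eqref{eq:crude}, $k^{-2}\le\theta/k$ and
\[ \sum_i|G_{ii}|^2\le2\sum_i|R_{ii}|^2+2\Tr|G-R|^2\lesssim N+N\theta^2/s. \]

Finally, for any value of $\theta$, write $\zeta=mQ^o+\zeta'$, where $Q^o$ is the off-diagonal part of $Q(G)$. By \eqref{eq:quad} and
(iii), $\E_n|\zeta'|^2\lesssim e$ and $(\E_n|Q^o|^4)^{1/2}\lesssim1/k$. The Cauchy--Schwarz inequality gives (iv).
\end{proof}

\begin{lem}\label{lem:recursion}
If $y\le1$, then $Y_{n+1}=\alpha Y_n+D$, where $\alpha=(1-1/k)(1+\chi/N)$,
\[ |D|\le C\qquad\text{and}\qquad |\E_nD|+\E_n|D|^2\lesssim e+w/k. \]
\end{lem}

\begin{proof}
Let $B=1+x^*G^2x$ and $T=\Tr R_{n+1}-\Tr G$. By \eqref{eq:schur} and \eqref{eq:A}, $Z:=\eta_{n+1}|T|\le1$ and
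\[ T=mB+\zeta T=mB+m\zeta B+\zeta^2T. \]
Therefore $\E_nT=m+m\tr G^2+\chi\delta+m^2\E_n[Q(G)Q(G^2)]+\E_n[\zeta^2T]$. Now
\[ \frac{Y_{n+1}}{\eta_{n+1}}=\frac{Y_n}{\eta_n}-m\tr GR+T-m,\qquad \frac{\eta_{n+1}}{\eta_n}=1-\frac1k. \]
Together with \eqref{eq:shift}, this gives $Y_{n+1}=\alpha Y_n+D$ with $D=\eta_{n+1}(T-\E_nT+r)$ and
\[ r=-\frac{m\chi}N(1+\tr GR)-\frac{m^2}N\tr G^2R+m^2\E_n[Q(G)Q(G^2)]+\E_n[\zeta^2T]. \]

We bound the four terms of $\eta_{n+1}r$. The first is $O(\rho|m|(s+1)/k)$. Here $\rho|m|(s+1)\le2$ always, and
$\rho|m|(s+1)\lesssim\rho\le w$ if $s\le1/4$. So it is $O((w+\theta)/k)$. By Cauchy--Schwarz, \eqref{eq:quad} and
Lemma \ref{lem:basic}(ii), the second and third are
\[ \lesssim N^{-1}(\tr|G|^2)^{1/2}(\eta_n^2\tr|G|^4)^{1/2}\lesssim(w+\theta)/k. \]
For the fourth we claim that $(\E_nZ^2)^{1/2}\lesssim w+\theta$. This is trivial if $s>1/4$. Otherwise use
\[ Z\le\eta_n|\chi/m|+\eta_n|Q(G^2)|+|\zeta|. \]
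The conditional $L^2$ norm of the right side is $\lesssim\rho+k^{-1/2}\lesssim\rho\le w$. So Lemma \ref{lem:basic}(iv) gives
$\E_n[|\zeta|^2Z]\lesssim e+w/k$.

Thus $|\E_nD|\lesssim e+w/k\lesssim1$ and $|D|\le C$. Finally, from $T=mB+\zeta T$,
\[ \eta_{n+1}^2\E_n|T-\E_nT|^2\le2\eta_n^2\E_n|Q(G^2)|^2+2\E_n[|\zeta|^2Z^2]\lesssim e+w/k.\qedhere \]
\end{proof}

\subsection{A supermartingale}

\begin{prop}\label{prop:flow}
There are constants $\varepsilon\in(0,1)$ and $u_0$ such that, if $b\ge b_0$ and $u_0\le u\le\varepsilon b$,
\[ \P(|Y(z)|>u)\le Ce^{-u/4}+\P(\Theta>\varepsilon u). \]
\end{prop}

\begin{proof}
Let $\Phi(Y)=\exp\sqrt{1+|Y|^2}$ and
\[ a_n=\frac{\rho}{Ns_n^2}\one_{s_n>\rho},\qquad q_n=\prod_{n\le l<N,\ s_l\le\rho}\Big(1-\frac1{k_l}\Big). \]
Then $\sum_na_n\le2$, the sequence $q_n$ is nondecreasing, and $b/b_n\le q_n\le1$. We claim that, on $\{y_n\le1\}$,
\begin{equation}\label{eq:super}
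q_{n+1}\E_n\Phi(Y_{n+1})\le e^{C_1(e_n+a_n)}\big(q_n\Phi(Y_n)+C_1(q_{n+1}-q_n)\big)
\end{equation}
for a constant $C_1\ge1$. We again drop the index $n$ where convenient.

The function $\log\Phi$ is $1$-Lipschitz, and the first two derivatives of $\Phi$ are $O(\Phi)$. So Lemma \ref{lem:recursion} and
Taylor's formula give
\[ \E_n\Phi(Y_{n+1})\le\Phi(\alpha Y_n)\exp\big(C(e_n+w/k)\big). \]
Also $|\alpha|\le1+(s|\chi|-1)/k$. By Lemma \ref{lem:basic}(i),
\[ (|\alpha|-1)_+|Y_n|\le\rho^2y^2+Cy/k\lesssim e_n,\qquad\text{so}\qquad\Phi(\alpha Y_n)\le e^{Ce_n}\Phi(Y_n). \]
Let $c_0\in(0,1)$ be a small constant. There are three cases.

If $s>\rho$, then $w/k=a_n$ and $q_{n+1}=q_n$, so \eqref{eq:super} holds.

If $s\le\rho$ and $\theta>c_0$, then $1/k\lesssim e_n$ and $q_{n+1}\le e^{2/k}q_n$, so \eqref{eq:super} holds again.

If $s\le\rho$ and $\theta\le c_0$, then $s\le1/4$ and $\tau\ge3/4$, so $|\omega|\ge2s$ by \eqref{eq:omega}. For $c_0$ small,
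Lemma \ref{lem:basic}(i) gives $s|\chi|\le3/4$, hence $|\alpha|\le1-1/(4k)$. For $t\in[1/2,1]$, the derivative of
$t\mapsto\log\Phi(tY_n)$ is at least $(|Y_n|-2)_+$. Therefore
\[ \frac{q_{n+1}}{q_n}\E_n\Phi(Y_{n+1})\le e^{Ce_n}\Phi(Y_n)\exp\Big(\frac{C'-|Y_n|/4}k\Big)
\le e^{Ce_n}\Big(\Phi(Y_n)+\frac{C''}k\Big), \]
as one sees by treating $|Y_n|\ge4C'$ and $|Y_n|<4C'$ separately. Since $q_n/k\le q_{n+1}-q_n$, this proves \eqref{eq:super}.

Set $U_n=q_n\Phi(Y_n)\exp\big(-C_1\sum_{l<n}(e_l+a_l)\big)$. Let $\sigma$ be the first $n\le N$ with
$|Y_n|>u(b_n/b)^{1/4}$, and $\sigma=\infty$ if there is none. For $n<\sigma$ we have $y_n\le u/b\le1$. By \eqref{eq:super}, the
process $U_n+C_1(1-q_n)$ stopped at $\sigma$ is a nonnegative supermartingale with bounded initial value. Hence
\[ \P(\sigma\le N,\ U_\sigma>e^{u/4})\le Ce^{-u/4}. \]
On the other hand, when $\sigma\le N$,
\[ \sum_{n<\sigma}\rho^2y_n^2\le\frac{u^2}b\sum_{n<N}\frac{k_N^{1/2}}{k_n^{3/2}}\le2\varepsilon u. \]
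So if $\sigma\le N$, $U_\sigma\le e^{u/4}$ and $\Theta\le\varepsilon u$, then
\[ |Y_\sigma|\le u/4+\log(b_\sigma/b)+C_1(3+3\varepsilon u). \]
With $\varepsilon=1/(12C_1)$ and $u_0=12C_1$, the right side is less than $u+\log(b_\sigma/b)\le u(b_\sigma/b)^{1/4}$. This
contradicts the definition of $\sigma$. Since $|Y_N|>u$ implies $\sigma\le N$, the proposition follows.
\end{proof}

\subsection{Induction on the scale}

It remains to bound $\Theta$. The first moment of $\theta_n$ is enough for this, because the steps with
$k_n\le e^ak_N$ contribute at most $a$ to $\Theta$.

Fix an integer $N_0$. Let $g(v)$ be the supremum of $\E\min(1,|Y(z)|/b(z))$ over all Wigner matrices of size at most
$N_0$ with the given $\mu$, and over all $z$ with $b(z)\ge v$. We set $g(v)=0$ for $v\ge N_0$. No constant below depends on $N_0$.

\begin{lem}\label{lem:theta}
If $N\le N_0$ and $s_n\le1/4$, then $\E\theta_n\lesssim\big(g(b_n/4)+b_n^{-1/2}\big)^{1/4}$.
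\end{lem}

\begin{proof}
Drop the index as before and put $\bar g=g(b_n/4)+b_n^{-1/2}$. Since $\tau\ge3/4$, \eqref{eq:scaling} gives
$\E\min(1,y)\le\bar g$. We treat the last two terms in the definition of $\theta^2$.

Consider $\Delta(z')=\Tr(H_n-z')^{-1}-n\tau^{-1/2}m(z'/\sqrt\tau)$. It satisfies $\Delta'(z_n)=N(\tr R^2-\tau/\omega)$.
Let $\epsilon=\min(1/2,\bar g^{1/2})$ and $y'=|\Delta(z_n+\epsilon\eta_n)|/(N\rho)$. On the segment
$[z_n,z_n+\epsilon\eta_n]$ the Poisson kernel changes by a factor between $1/2$ and $2$. This has two consequences. First, as
in \eqref{eq:scaling}, $\E\min(1,y')\lesssim\bar g$. Second, $\Delta$ is the difference of two Stieltjes transforms whose
imaginary parts at $z_n$ are at most $N\rho(1+y)$, so $|\Delta''|\lesssim N\rho(1+y)/\eta_n^2$ on the segment. Taylor's formula gives
\[ s\Big|\tr R^2-\frac\tau\omega\Big|=\frac{\eta_n|\Delta'(z_n)|}{N\rho}\lesssim\frac{y+y'}\epsilon+\epsilon(1+y). \]
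The minimum of this quantity and $1$ therefore has expectation $O(\bar g^{1/2})$.

For the diagonal entries, let $R^{(i)}$ be the resolvent at $z_n$ of $H_n$ with row and column $i$ removed. As in \eqref{eq:A},
\[ R_{ii}=\frac m{1-\zeta_i},\qquad \zeta_i=m\big(\delta_i+Q(R^{(i)})-(W_N)_{ii}\big),\qquad \delta_i=\tr R^{(i)}-\tau m. \]
By \eqref{eq:schur}, $|\delta_i|\le\rho(y+1/b_n)$. The event $\{|\delta_i|\le\rho\}$ is independent of row $i$. On it
$\tr|R^{(i)}|^2\le2/s$, so the conditional second moment of $Q(R^{(i)})-(W_N)_{ii}$ is $O(1/k)=O(\rho^2/b_n)$. Thus
$v_i=\min(1,|\zeta_i|/\rho)$ satisfies $\E v_i\lesssim\bar g$.

Call $i$ good if $v_i\le1/2$, and bad otherwise. For good $i$ we have $|R_{ii}|\le2$ and $\Im R_{ii}\ge\rho(1-2v_i)$. Since
$\eta_n|R_{ii}|^2\le\Im R_{ii}$ for all $i$,
\[ \eta_n\sum_{i\text{ bad}}|R_{ii}|^2\le\Im\Tr R-\sum_{i\text{ good}}\rho(1-2v_i)\le N\rho y+2\rho\sum_iv_i. \]
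So the last term in $\theta^2$ is at most $y+2N^{-1}\sum_iv_i$. Altogether $\E\theta^2\lesssim\bar g^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We show that $g(v)\le v^{-1/4}$ for all $v\ge b_0$, after enlarging $b_0$. This is trivial for $v\ge N_0$, so by downward
induction we may assume it for all arguments at least $2v$.

Take a matrix of size $N\le N_0$ and a point $z$ with $b\ge v$, and let $a\ge\log8$. The steps with $s_n>1/4$ contribute at most $4$
to $\Theta$, and those with $k_n\le e^ak_N$ contribute at most $a$. For the others $b_n/4\ge2v$, so
$\E\theta_n\lesssim b_n^{-1/16}$ by Lemma \ref{lem:theta}. Markov's inequality gives
\begin{equation}\label{eq:Theta}
\P(\Theta>a+5)\lesssim\sum_{n:\,k_n>e^ak_N}\frac{b_n^{-1/16}}{k_n}\lesssim e^{-a/16}.
\end{equation}
By Proposition \ref{prop:flow},
\begin{equation}\label{eq:restricted}
\P(|Y(z)|>u)\le Ce^{-cu}\qquad\text{for }0\le u\le\varepsilon b.
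\end{equation}
Taking $u=\sqrt b$ gives $\E\min(1,|Y(z)|/b)\le b^{-1/2}+Ce^{-c\sqrt b}\le v^{-1/4}$ if $b_0$ is large. This closes the
induction. As $N_0$ is arbitrary, \eqref{eq:Theta} and \eqref{eq:restricted} hold whenever $b(z)\ge b_0$.

We now remove the restrictions on $z$ and $u$. Let $z=E+i\eta$ and $z'=E+i\eta'$ with $\eta'>\eta$. The function
$t\mapsto t^2/((\lambda-E)^2+t^2)$ is nondecreasing. So for $t\le\eta'$, the derivative of $\Tr(W_N-\cdot)^{-1}-Nm$ at $E+it$
is at most $(2b(z')+|Y(z')|)/t^2$ in modulus. Integrating gives
\[ |Y(z)|\le2|Y(z')|+2b(z'). \]
Let $b_0\le u/\varepsilon<N$. If $b(z)\ge u/\varepsilon$, apply \eqref{eq:restricted} at $z$. Otherwise apply it at a point $z'$
with $b(z')=u/\varepsilon$, which exists because $b(E+i\eta')\to N$ as $\eta'\to\infty$. In both cases
$\P(|Y(z)|>4u/\varepsilon)\le Ce^{-cu}$. For $u/\varepsilon\ge N$ this probability vanishes, since $|Y(z)|\le2N$, and small
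$u$ are covered by enlarging $C$.
\end{proof}

By Theorem \ref{thm:local} and \eqref{eq:scaling}, $\|Y_n\|_r\lesssim r$ for all $n$ and all $r\ge1$. Also
$\sum_{n<N}1/(b_nk_n)\le1/b$. With \eqref{eq:Theta}, the total error $\mathcal E=\sum_{n<N}e_n\ge1$ therefore satisfies
\begin{equation}\label{eq:E}
\|\mathcal E\|_r\lesssim r+r^2/b\qquad(r\ge1,\ b\ge b_0).
\end{equation}

\section{Deviation inequality and variance for the counting function}\label{sec:count}

We apply the same decomposition to the argument of the determinant. With principal logarithms, set
\[ \Lambda(z)=\Im\Big(\Tr\log(W_N-z)-N\int\log(\lambda-z)f(\lambda)\,d\lambda\Big). \]
The integral equals $m^2/2-\log m$, as one checks by differentiating and letting $z\to i\infty$.

\begin{prop}\label{prop:martingale}
Let $b(z)\ge b_0$. There is a martingale starting at $0$, with increments bounded by $2\pi$, whose terminal value $\mathcal M$ and
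predictable quadratic variation $\langle\mathcal M\rangle$ satisfy
\[ \Lambda(z)=\mathcal M+O(\mathcal E),\qquad
\langle\mathcal M\rangle=\frac1\beta\log\frac{|\omega_N|}{s_N}+O(\mathcal E). \]
\end{prop}

\begin{proof}
Let $\ell_n=\Im\Tr\log(H_n-z_n)$, and use the notation of Section \ref{sec:step}. The difference
$\ell_{n+1}-\Im\Tr\log(H_n-z_{n+1})$ is the principal argument of the Schur complement \eqref{eq:A}. Indeed, the two agree modulo
$2\pi$, are continuous in the spectral parameter, and have the same limit at $i\infty$. Both \eqref{eq:A} and $1/m$ lie in the lower
half-plane. Hence, with $\varphi=\Arg(1-\zeta)\in(-\pi,\pi)$,
\begin{align*}
\ell_{n+1}-\ell_n&=\varphi-\Arg m-\Im\Tr\log(1-mG/N)\\
&=\varphi-\Arg m+\Im\Big(m\tr G+\frac{m^2}{2N}\tr G^2\Big)+O(e).
\end{align*}
The remainder is a function of $H_n$, and it is $O(N^{-2}\tr|G|^3)=O((1+y)/(kb_n))$, which is $O(e)$. We claim that
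\begin{align}
\E_n\varphi&=-\Im(m\delta)-\frac1{\beta N}\Im(m^2\tr G^2)+O(e),\label{eq:mean}\\
\E_n(\varphi-\E_n\varphi)^2&=\frac1{\beta N}\Big(\frac1s-\Re\frac1\omega\Big)+O(e),\label{eq:var}\\
\frac1Nm^2\tr G^2&=\frac1{N\omega}+O(e).\label{eq:G2}
\end{align}
If $y>1$, then $(1+y)/k\lesssim e$, and $\E_n|\zeta|^2\lesssim e$ by \eqref{eq:crude}. All three claims then follow from
$\varphi=-\Im\zeta+O(|\zeta|^2)$, $|\varphi|\lesssim|\zeta|$ and \eqref{eq:crude}.

Let $y\le1$. Then \eqref{eq:G2} follows from Lemma \ref{lem:basic}(i). Put $Z=\min(1,|\zeta|)$. For all $\zeta\ne1$,
\[ \varphi=-\Im(\zeta+\zeta^2/2)+O(|\zeta|^2Z),\qquad \varphi^2=(\Im\zeta)^2+O(|\zeta|^2Z). \]
By \eqref{eq:crude}, $(\E_nZ^2)^{1/2}\lesssim k^{-1/2}+y\lesssim\theta$. So $\E_n[|\zeta|^2Z]\lesssim e$ by Lemma \ref{lem:basic}(iv).
By \eqref{eq:quad} and Lemma \ref{lem:basic}(iii),
\[ \E_n\zeta^2=\frac{2m^2}{\beta N}\tr G^2+O(e),\qquad
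\E_n(\Im\zeta)^2=\frac2{\beta N}\tr\big(\Im(mG)\big)^2+O(e), \]
where $\Im(mG)=(mG-\bar mG^*)/2i$. The first formula gives \eqref{eq:mean}, and hence $(\E_n\varphi)^2\lesssim e$. For the second,
\[ 2\tr\big(\Im(mG)\big)^2=|m|^2\tr|G|^2-\Re(m^2\tr G^2), \]
and $|m|^2\tr|G|^2=1/s+O(1+\theta/s)$ by \eqref{eq:ward}. With \eqref{eq:G2}, this gives \eqref{eq:var}.

In the increment of $\ell_n$, the terms that are linear in $\tr G$ cancel, since $m\tr G-m\delta=\tau_{n+1}m^2$. We obtain
\[ \E_n(\ell_{n+1}-\ell_n)=\Im(\tau_{n+1}m^2-\log m)+\Big(\frac12-\frac1\beta\Big)\Im\frac1{N\omega_n}+O(e_n). \]
Let $\mathcal M$ be the sum over $n$ of the differences $\varphi-\E_n\varphi$. We have $\omega_{n+1}/\omega_n=1-1/(N\omega_n)$ and
$N|\omega_n|\ge k_n$. The $\omega_n$ lie on a horizontal segment avoiding $0$, along which the argument varies by at most $\pi$. Hence
\[ \sum_{n<N}\frac1{N\omega_n}=\log\frac{|\omega_0|}{|\omega_N|}+O(1),\qquad
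\sum_{n<N}\frac1{Ns_n}=\log\frac{s_0}{s_N}+O(1), \]
where the first $O(1)$ is complex. Since $|\omega_0|=s_0$, summing over $n$ proves the proposition.
\end{proof}

To return to the counting function we use a form of Pleijel's formula \cite{Pl}. For $z=t+i\eta$ and real $\lambda$,
\[ \Arg(\lambda-z)+\pi\one_{\lambda\le t}+\Re\frac\eta{\lambda-z}=O\Big(\Im\frac\eta{\lambda-z}\Big). \]
Indeed, with $v=\eta/(\lambda-t)$, the left side is $v/(1+v^2)-\arctan v=O(v^2/(1+v^2))$. Integrating against $NL_N$ and
$N\rho_{sc}$ and subtracting gives, for every $\eta>0$,
\begin{equation}\label{eq:pleijel}
\pi X_t=-\Lambda(z)+O\big(b(z)+|Y(z)|\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:count}]
If $t>2$, then $|X_t|\le|X_2|$, and similarly if $t<-2$. So let $|t|\le2$. Since $|X_t|\le N$, we may also assume that $N$ is large.

For $z=t+i\eta$ with $\eta\le1$ we have $|m|\asymp1$ and $\rho\asymp(2-|t|+\eta)^{1/2}$. So any value $b\in[b_0,c_1N]$ of $b(z)$ is
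attained with $\eta\le1$, for a constant $c_1>0$, and $N\rho^3\asymp N(4-t^2)^{3/2}+b$. By \eqref{eq:omega},
\begin{equation}\label{eq:ratio}
\frac{|\omega_N|}{s_N}\asymp1+\frac{N\rho^3}b\asymp1+\frac{N(4-t^2)^{3/2}}b.
\end{equation}

Take first $b=b_0$. By Proposition \ref{prop:martingale}, Theorem \ref{thm:local}, \eqref{eq:E} and \eqref{eq:pleijel},
\[ \|\pi X_t+\mathcal M\|_2\lesssim1,\qquad \|\langle\mathcal M\rangle-\mathcal L_t/\beta\|_1\lesssim1. \]
Since $\E\mathcal M=0$ and $\E\mathcal M^2=\E\langle\mathcal M\rangle$, this proves \eqref{eq:varcount}. The convergence in law follows
from the central limit theorem for martingales with bounded increments.

For general $b\in[b_0,c_1N]$, apply \eqref{eq:E} with $r=b$, together with Theorem \ref{thm:local}. Outside an event of probability
$Ce^{-cb}$ we have $\mathcal E+|Y(z)|\lesssim b$, and therefore
\[ |\pi X_t+\mathcal M|\le C_2b,\qquad \langle\mathcal M\rangle\le C_2(\mathcal L_t+b). \]
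Given $u\le N$ larger than a constant, choose $b=\min(c_1,1/C_2)\,u$. Outside the exceptional event, $|X_t|\ge u$ forces
$|\mathcal M|\ge u$. Freedman's inequality \cite{Fr} gives
\[ \P\big(|\mathcal M|\ge u,\ \langle\mathcal M\rangle\le v\big)\le2\exp\Big(-\frac{u^2}{2v+4\pi u}\Big), \]
and \eqref{eq:bernstein} follows. The remaining values of $u$ are trivial.
\end{proof}

Let $t_0,\dots,t_N\in[-2,2]$ satisfy $F(t_l)=l/N$. By monotonicity, $Nd_K(L_N,\rho_{sc})\le1+\max_l|X_{t_l}|$. So
\eqref{eq:bernstein} and a union bound prove \eqref{eq:kolmogorov}.

\section{Variance bounds for individual eigenvalues}\label{sec:eigen}

\subsection{Eigenvalues in the bulk and between the bulk and the edge}

Let $\bar\lambda_j$ be the point of $[-2,2]$ closest to $\lambda_j$. The next statement holds for every index.

\begin{prop}[Deviation inequality for $\lambda_j$]\label{prop:dev}
For all $1\le j\le N$ and $u\ge0$,
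\begin{gather}
\P\big(|\bar\lambda_j-\gamma_j|>ud_j\big)\le C\exp\Big(-\frac{cu^2}{\log(1+\jj)+u}\Big),\label{eq:dev}\\
\P(\lambda_j<-2)\le Ce^{-cj},\qquad \P(\lambda_j>2)\le Ce^{-c(N+1-j)},\label{eq:out}\\
\Big\|\frac{\bar\lambda_j-\gamma_j}{d_j}+X_{\gamma_j}\Big\|_2\lesssim\big(\log\log(\jj+15)\big)^2.\label{eq:coupling}
\end{gather}
\end{prop}

\begin{proof}
If $\lambda_j<-2$ then $X_{-2}\ge j$, and if $\lambda_j>2$ then $X_2\le-(N+1-j)$. So \eqref{eq:out} follows from \eqref{eq:bernstein}.

Let $S=NF(\lambda_j)-(j-1/2)$. When $0<j-1/2+v<N$, define $t(v)$ by $NF(t(v))=j-1/2+v$. Then
\begin{equation}\label{eq:duality}
S>v\ \Rightarrow\ X_{t(v)}\le-v-\tfrac12,\qquad S<v\ \Rightarrow\ X_{t(v)}\ge-v+\tfrac12.
\end{equation}
Also $\mathcal L_{t(v)}\lesssim\log(1+\jj)+|v|$. Hence \eqref{eq:bernstein} shows that $\P(|S|>u)$ is bounded by the right side of
\eqref{eq:dev}. As $f$ is concave on $[-2,2]$, we have $|F(x)-F(\gamma_j)|\ge\frac12f(\gamma_j)|x-\gamma_j|$ on this interval. So
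$|\bar\lambda_j-\gamma_j|\le2d_j|S|$, which proves \eqref{eq:dev}.

For \eqref{eq:coupling} we may assume that $\jj$ is large. We have
\[ \frac{\bar\lambda_j-\gamma_j}{d_j}=S+O(S^2/\jj). \]
For $|S|\le\jj/4$ this is Taylor's formula for $F^{-1}$, with $|(F^{-1})''|\lesssim f(\gamma_j)^{-4}$ and $Nf(\gamma_j)^3\asymp\jj$.
For $|S|>\jj/4$ it follows from the linear bound above. Since $\|S^2\|_2\lesssim\log\jj$, it remains to bound $S+X_{t(0)}$.

Let $J=\lceil\log\jj\rceil$. The event $\{|S|>J\}$ has probability at most $Ce^{-cJ}$, and $\|S+X_{t(0)}\|_4\lesssim\sqrt J$. So this
event contributes $O(1)$. On its complement, \eqref{eq:duality} with $v=\lfloor S\rfloor\pm1$ gives
\[ |S+X_{t(0)}|\le2+\max_{v\in\mathbb Z,\,|v|\le J+1}|X_{t(v)}-X_{t(0)}|. \]
For such $v$, $|t(v)-t(0)|\lesssim Jd_j$ and $b(t(v)+id_j)\lesssim1$. The function $\Lambda$ is the imaginary part of an analytic
function with derivative $-Y(z)/\Im z$. Integrate this derivative from $t(0)+id_j$ vertically up to height $Jd_j$, then horizontally, and then
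down to $t(v)+id_j$. Theorem \ref{thm:local} and \eqref{eq:pleijel} give
\[ \|X_{t(v)}-X_{t(0)}\|_r\lesssim r\log J\qquad(r\ge1). \]
Taking $r=2+\log J$ shows that the maximum over $2J+3$ values has $L^2$ norm $O((\log J)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\mathcal L_{\gamma_j}=\log\jj+O(1)$. By \eqref{eq:varcount} and \eqref{eq:coupling}, the estimates \eqref{eq:main} and
\eqref{eq:mainbound} hold for every $j$ such that
\begin{equation}\label{eq:overshoot}
\|\lambda_j-\bar\lambda_j\|_2\lesssim d_j.
\end{equation}
Now $\E\lambda_j^4\le\E\Tr W_N^4\lesssim N$. So \eqref{eq:out} and the Cauchy--Schwarz inequality give
$\|\lambda_j-\bar\lambda_j\|_2\lesssim N^{1/4}e^{-c\jj}$. For $\jj\ge K\log N$ with $K$ large, this is $O(1/N)$, and
\eqref{eq:overshoot} holds. The convergence in law follows from Theorem \ref{thm:count}, \eqref{eq:out} and \eqref{eq:coupling}.
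\end{proof}

\subsection{Eigenvalues at the edge of the spectrum}

In this subsection constants may depend on $k$, $p$ and the laws of the entries, and $N$ is large. We need the following result.

\begin{thm}[Lee and Yin {\cite[Theorems 3.6 and 3.7]{LY}}]\label{thm:LY}
Let $\phi>0$, and let $\widetilde W$ be a real normalized Wigner matrix whose entries are bounded by $N^{-\phi}$. Put
$\kappa=N^{2/3}(\lambda_N(\widetilde W)-2)$, and let $\kappa'$ be the same quantity for the GOE. For all $\epsilon,D>0$ and $N$ large,
$\P(\kappa>N^\epsilon)\le N^{-D}$. Moreover there is $\delta\in(0,1)$ such that, for $N$ large and all real $v$,
\[ \P(\kappa>v)\le\P(\kappa'>v-N^{-\delta})+N^{-\delta}. \]
\end{thm}

By \cite{LR}, $\P(\kappa'>v)\le Ce^{-cv^{3/2}}$ for $0\le v\le N^{2/3}$. Integrate the second bound of Theorem \ref{thm:LY} up to
$v=N^{\delta/3}$. Beyond this point use the first bound and $\|\widetilde W\|\le N$. This gives
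\begin{equation}\label{eq:LY}
\big\|(\lambda_N(\widetilde W)-2)_+\big\|_3\lesssim N^{-2/3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:edge}(i)]
Let $O_l=(\lambda_{N+1-l}-2)_+$. We shall show that, for some $r\in(2,3]$,
\begin{equation}\label{eq:O}
\|O_k\|_2+\|O_{k+1}\|_r\lesssim N^{-2/3}+N^{-k(p-4)/4}.
\end{equation}
This suffices. For $j\ge N/2$, the contribution of the event $\lambda_j<-2$ is exponentially small by \eqref{eq:out}. So
\eqref{eq:O} and \eqref{eq:dev} give the first assertion. If $p\ge p_k$, the right side of \eqref{eq:O} is $O(N^{-2/3})$. For $l>k$,
H\"older's inequality and \eqref{eq:out} then give
\[ \|O_l\|_2\le\|O_{k+1}\|_r\,\P(O_l>0)^{1/2-1/r}\lesssim N^{-2/3}e^{-cl}. \]
The same applies to $-W_N$. Thus \eqref{eq:overshoot} holds for all $\jj\ge k$.

\emph{Truncation.} Let $\phi>0$ be small. Call an entry of $W_N$ on or above the diagonal large if its modulus exceeds $N^{-\phi}$.
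Obtain $\widehat W$ by replacing each large entry by an independent sample of its law conditioned on not being large. Then
$\widehat W$ has independent entries, and it is independent of the positions and values of the large entries.

As $p>4$ and $\phi$ is small, the conditioning changes the mean of $\xi_{ij}$ by $O(N^{-3/2})$ and its variance by $O(N^{-1})$. So
$\widehat W=\sigma\widetilde W+\E\widehat W$, where $|\sigma-1|+\|\E\widehat W\|\lesssim1/N$ and $\widetilde W$ satisfies the hypotheses of
Theorem \ref{thm:LY} with exponent $\phi/2$. By \eqref{eq:LY}, $\widehat O=(\lambda_N(\widehat W)-2)_+$ satisfies
$\|\widehat O\|_3\lesssim N^{-2/3}$.

Let $a_1\ge a_2\ge\cdots$ be the moduli of the large entries, completed by zeros. Write $W_N=\widehat W+\sum_lP_l$, where $P_l$ is
supported on the position of $a_l$ and its transpose. Each $P_l$ has at most one positive eigenvalue, and $\|P_l\|\le2a_l$. By Weyl's inequalities,
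\[ O_{k+1}\le\widehat O+2\sum_{l>k}a_l,\qquad O_k\le O'+2\sum_{l>k}a_l,\qquad
\text{where }O'=\big(\lambda_N(\widehat W+P_k)-2\big)_+. \]
A union bound gives
\begin{equation}\label{eq:al}
\P(a_l>t)\le\frac{(CN^{2-p/2}t^{-p})^l}{l!}\qquad(t\ge N^{-\phi}).
\end{equation}
Put $\epsilon_N=N^{2-p/2+p\phi}$. Then $\E a_l^r\lesssim(C\epsilon_N)^l/l!$ for $2\le r\le3$, and hence
\[ \Big\|\sum_{l>k}a_l\Big\|_r\lesssim\epsilon_N^{(k+1)/r}\le N^{-k(p-4)/4} \]
if $\phi$ and $r-2$ are small. It remains to bound $O'$.

If $a_k=0$, then $O'=\widehat O$. If $a_k>1/2$, use $O'\le\widehat O+2a_k$ and the bound
$\E[a_k^2\one_{a_k>1/2}]\lesssim N^{-k(p-4)/2}$, which follows from \eqref{eq:al}. The remaining event $\{0<a_k\le1/2\}$ has
probability $O(\epsilon_N^k)$. We show that on this event, given the large entries,
\begin{equation}\label{eq:subcritical}
\E[O'^2\mid\text{large entries}]\lesssim N^{-1/5}.
\end{equation}
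Choosing $\phi\le1/(5kp)$ then completes the proof of \eqref{eq:O}.

\emph{One entry of size at most $1/2$.} Let $I$ be the set of one or two indices of the position of $a_k$. Write $\widehat W+P_k$ in
blocks: $B$ on $I\times I$, $V$ on $I^c\times I$ and $H$ on $I^c\times I^c$. Then $\|B\|\le1/2+N^{-\phi}$, while $V$ and $H$ are
independent blocks of $\widehat W$.

Use the bound on $\widehat O$, inequality \eqref{eq:kolmogorov} for $\widetilde W$, and interlacing. With probability $1-O(1/N)$, the
matrix $H$ has no eigenvalue above $2+N^{-1/10}$, and its spectral measure is within $N^{-1/2}$ of $\rho_{sc}$ in Kolmogorov distance.
Set $E=2+2N^{-1/10}$ and $R=(E-H)^{-1}$. For such $H$ we have $0<R\le N^{1/10}$ and
\[ \tr R\le\int\frac{f(\lambda)}{E-\lambda}\,d\lambda+O(N^{-2/5})\le1+o(1). \]
Given $H$, each entry of $V^*RV-(\tr R)\mathrm{Id}$ has second moment $O(\|R\|^2/N)=O(N^{-4/5})$. So $\|V^*RV\|\le5/4$ with probability
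$1-O(N^{-4/5})$. In that case the Schur complement $E-B-V^*RV$ is positive definite, and $O'\le2N^{-1/10}$. In all cases
$O'\le\widehat O+1$. This proves \eqref{eq:subcritical}.
\end{proof}

For the complex matrices with subexponential entries considered in \cite{Da}, no truncation is needed. The analogue of
Theorem \ref{thm:LY} for $W_N$ itself is \cite[Theorems 2.2 and 2.4]{EYY}. It gives $\|O_1\|_3\lesssim N^{-2/3}$ in the same way, using
$\E\lambda_N^4\lesssim N$ for the far tail. So for these matrices too, \eqref{eq:main} and \eqref{eq:mainbound} hold for every $j$,
without moment matching.

\subsection{Necessity of the moment conditions}\label{sec:necessity}

Let the entries be real and have fixed laws as in Theorem \ref{thm:edge}, for the moment with finite variances only. Put
$\pi_N=\P(|\xi_{12}|\ge4\sqrt N)$. For $1\le k\le c\sqrt N$ we claim that
\begin{equation}\label{eq:lower}
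\P(\lambda_{N+1-k}\ge3)\ge\tfrac12\Big(1-\exp\big(-\lfloor N/2k\rfloor^2\pi_N\big)\Big)^k.
\end{equation}
Take disjoint index sets $I_1,\dots,I_{2k}$ of size $\lfloor N/2k\rfloor$. The $k$-th power in \eqref{eq:lower} is a lower bound for the
probability that each block $I_{2l-1}\times I_{2l}$ of $W_N$ contains an entry of modulus at least $4$. On this event select one such
entry in each block, and consider the $2k\times2k$ principal submatrix on their indices. Its other entries are independent of these
blocks, and their squares have total expectation $O(k^2/N)$. So with conditional probability at least $1/2$ they form a matrix of norm at
most $1$. The submatrix then has $k$ eigenvalues at least $3$, and \eqref{eq:lower} follows by interlacing.

\begin{proof}[Proof of Theorem \ref{thm:edge}(ii)]
As the fourth moments are finite, $\P(\lambda_N\le5/2)\to1$ by \cite{BY}. For $N$ large, \eqref{eq:lower} gives
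\[ \Var(\lambda_{N+1-k})\ge\tfrac14\P(\lambda_{N+1-k}\le5/2)\,\P(\lambda_{N+1-k}\ge3)\gtrsim\min(1,N^2\pi_N)^k. \]
If the left side is $O(N^{-4/3})$, then $\pi_N=O(N^{-p_k/2})$, which is the claim.
\end{proof}

Suppose now that $\P(|\xi_{12}|>t)\asymp t^{-p}$ with $2<p<4$. Apply \eqref{eq:lower} with $k=\lfloor N^\epsilon\rfloor$ and
$0<\epsilon<1-p/4$. For $N$ large, $X_2\le-k$ with probability at least $1/4$, so \eqref{eq:bernstein} fails. For such tails even smooth
linear statistics fluctuate on the scale $N^{1-p/4}$; see \cite{BGM}.

\section{A corollary on the $2$-Wasserstein distance}\label{sec:wass}

\begin{proof}[Proof of \eqref{eq:w2}]
As in \cite{Da}, we compare $L_N$ with $\nu_N=N^{-1}\sum_j\delta_{\gamma_j}$. The monotone coupling gives
\[ W_2^2(L_N,\nu_N)=\frac1N\sum_j(\lambda_j-\gamma_j)^2,\qquad W_2^2(\nu_N,\rho_{sc})\lesssim\frac1N\sum_jd_j^2\lesssim\frac1{N^2}. \]
Since $p_2=16/3<6$, Theorem \ref{thm:edge}(i) shows that \eqref{eq:main} holds for all $\jj\ge2$. With $k=1$, it also shows that
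$\E[(\lambda_j-\gamma_j)^2]\lesssim1/N$ for $\jj=1$. Moreover
\[ N\sum_jd_j^2\longrightarrow\int_{-2}^2\frac{dx}{f(x)}=2\pi^2, \]
and the indices with $\jj\le\epsilon N$ contribute $O(\epsilon^{1/3})$ to the left side. Hence
\[ \sum_j\E\big[(\lambda_j-\gamma_j)^2\big]=(1+o(1))\frac{\log N}{\pi^2}\cdot\frac{2\pi^2}N. \]
The triangle inequality for $W_2$ concludes the proof.
\end{proof}

If instead $\P(|\xi_{12}|>t)\asymp t^{-p}$ with $4<p<6$, then \eqref{eq:lower} gives
\[ \E\big[W_2^2(L_N,\rho_{sc})\big]\ge\frac{\P(\lambda_N\ge3)}N\gtrsim N^{1-p/2}, \]
which is much larger than $(\log N)/N^2$. So the exponent $6$ in Corollary \ref{cor:rates} is sharp.

\end{document}
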